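\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\DeclareMathOperator{\Hom}{Hom}
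\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title[Multiplicity-free Racah coefficients]
{Multiplicity-free Racah coefficients of the unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The recoupling of four representations of $U(N)$ is studied for arbitrary $N$. Under a nondegeneracy condition on the highest weights, we determine all cases in which two coupling schemes stay multiplicity-free when the weights are dilated, so that the Racah coefficients are numbers. Up to a Kac-Moody Weyl group, which acts by isomorphisms of the algebras of invariant operators and generalizes the Regge symmetries, there are four infinite families and one exceptional case. One family is that of Gustafson's multivariable Racah polynomials. A second one is shown to produce the multivariable Racah polynomials of van Diejen and Stokman. It is singled out by the requirement that all three coupling schemes be multiplicity-free: in every such case with more than one degree of freedom, the Racah coefficients are governed by the difference operator of these polynomials.
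\end{abstract}

\maketitle

\section{Introduction}
It was observed by Wilson \cite{Wi} that the Racah coefficients ($6j$-symbols) of $SU(2)$ are, up to a weight, the values of a finite system of hypergeometric orthogonal polynomials. Two quite different extensions of these Racah polynomials to several variables will concern us here. Gustafson \cite{Gu} extracted a system of orthogonal polynomials from Racah coefficients of $U(N)$ that involve two totally symmetric representations. Van Diejen and Stokman \cite{DS} obtained another system, without any reference to recoupling, by truncating the Koornwinder-Macdonald polynomials and letting $q\to1$. They asked whether the two constructions can be connected, so as to link Gustafson's group-theoretical program with the Macdonald theory \cite[Section~5]{DS}.

Behind this question lies a more basic one. Tensor products of representations of $U(N)$ have multiplicities, and a Racah coefficient is therefore in general a linear map rather than a number. When is it a number, and which special functions can then occur? The list of multiplicity-free tensor products \cite{MWZ,St} does not settle this, because only the constituents common to $V_1\otimes V_2$ and $(V_3\otimes V_4)^*$ matter.

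In this paper we classify the multiplicity-free cases for all $N$. The answer becomes short once the symmetries are taken into account. The Weyl group of a star-shaped Kac-Moody root system acts on recoupling problems, changing $N$ but preserving the algebra of invariant operators. Modulo this group we find four infinite families and one exceptional case for $U(6)$. Gustafson's polynomials belong to one of the families, and we prove that the polynomials of van Diejen and Stokman are the Racah coefficients of another. The latter family has an intrinsic characterization: apart from the case of $SU(2)$, it is the only one in which all three coupling schemes are multiplicity-free. The two systems of polynomials are thus parts of a single theory, but they lie in different orbits of its symmetry group.

Several ingredients have a history. The Weyl group is the one by which Crawley-Boevey \cite{CB2} interpreted Katz's middle convolution \cite{Kz}; see also Oshima \cite{Os}. Boalch \cite{Bo} derived the Regge symmetry of $SU(2)$ from Howe duality, and further cases occur in \cite{AMS,CPV}. Our proof of the general symmetry adapts the quantization of reflection functors by Losev and Bezrukavnikov-Losev \cite{Lo,BL} (cf.\ also \cite{Re}); the additional point is that it respects the coupling schemes. The pairs of partitions in our list are those of Simpson \cite{Si}, and they also play a role in the physics of class $S$ theories \cite{CD}. Finally, a relation between invariant operators for $GL_{2n}$ and special functions of type $BC_n$ is known from \cite{Ob,ELOR,EGO,Gr}. The main new result is the classification.

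The paper is organized as follows. Section~\ref{s2} introduces the coupling schemes and the root system. The symmetry theorem is stated in Section~\ref{s3}, its proof being deferred to Appendix~\ref{aa}. Section~\ref{s4} contains the classification. In Section~\ref{s5} we identify the polynomials of \cite{DS} as Racah coefficients, using radial parts computed in Appendix~\ref{ab}, and we transfer their difference equation to all cases with three multiplicity-free schemes.

\begin{note}
The results have the following limits. Throughout, the quadruple of weights is assumed to be irreducible in the sense of Section~\ref{s2}. For three of the five entries of our list we do not evaluate the Racah coefficients. For the family of Section~\ref{s5} we obtain the difference operator for all weights, but polynomials only for a Zariski dense set of weights. The classification applies verbatim to $U_q(\gl_N)$ with generic $q$, where the multiplicities are the same, but the identification of the coefficients is carried out only for $q=1$.
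\end{note}

\section{Coupling schemes and a star-shaped root system}\label{s2}
Let $\lambda=(\lambda^1,\dots,\lambda^4)$ be a quadruple of dominant weights of $GL_N$ whose $4N$ entries add up to zero, and let $V_1,\dots,V_4$ be the corresponding irreducible modules. The space of invariants $\cH_\lambda=(V_1\otimes V_2\otimes V_3\otimes V_4)^{GL_N}$ decomposes as
\begin{equation}\label{scheme}
\cH_\lambda=\bigoplus_\kappa \Hom_{GL_N}(V_\kappa,V_1\otimes V_2)\otimes
\Hom_{GL_N}(V_\kappa^*,V_3\otimes V_4).
\end{equation}
We call this the {\em coupling scheme} $(12|34)$, and we say that it is {\em multiplicity-free} if all summands have dimension at most one. The schemes $(23|14)$ and $(13|24)$ are defined likewise. Two multiplicity-free schemes determine two bases of $\cH_\lambda$ (up to normalization), and the entries of the transition matrix are the {\em Racah coefficients}.

Let $\m_j=(m_{j1},m_{j2},\dots)$ list the multiplicities of the entries of $\lambda^j$, beginning with the smallest entry. Consider a star-shaped graph with center $0$ and four sufficiently long legs with vertices $[j,1],[j,2],\dots$. The {\em type} of $\lambda$ is the quadruple $(\m_1,\dots,\m_4)$ or, equivalently, the vector $\alpha$ in the root lattice of this graph given by
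\begin{equation*}
\alpha_0=N,\qquad \alpha_{[j,i]}=N-m_{j1}-\dots-m_{ji}.
\end{equation*}
Its number of {\em degrees of freedom} is
\begin{equation}\label{r}
r=1-\tfrac12(\alpha,\alpha)=N^2+1-\tfrac12\sum_{j,i}m_{ji}^2 .
\end{equation}
The Weyl group $W$ of the graph acts as follows. The reflection at $[j,i]$ interchanges $m_{ji}$ and $m_{j,i+1}$ (zeros being allowed). The reflection at the center adds $2N-\sum_jm_{j1}$ to $N$ and to each $m_{j1}$.

\begin{definition}
The quadruple $\lambda$ is {\em irreducible} if there exist Hermitian matrices $X_1,\dots,X_4$ with spectra $\lambda^1,\dots,\lambda^4$ and sum zero that have no common invariant subspace other than $0$ and $\C^N$. A type is {\em admissible} if it is the type of an irreducible quadruple and $r\geq1$. It is {\em reduced} if each $\m_j$ is a partition and $\sum_jm_{j1}\leq2N$.
\end{definition}

(For $SU(2)$ irreducibility means that the four spins are the sides of a nondegenerate quadrilateral. An irreducible quadruple with $r=0$ has $\dim\cH_\lambda=1$.)

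Orient the edges away from the center, and let $R=R_1\oplus\dots\oplus R_4$ be the space of representations of this quiver with dimension vector $\alpha$, split according to the legs. It carries an action of $G=\prod_vGL_{\alpha_v}$. By the Borel-Weil theorem, the polynomials on $R_j$ that transform by a given character of the groups on the $j$th leg form an irreducible $GL_N$-module (or vanish). In this way the spaces $\cH_\lambda$ of type $\alpha$ become weight spaces of semi-invariants of $G$ in $\C[R]$. We shall use the following standard facts.

\smallskip
\noindent{\bf (F1)} \cite{Ki} The quadruple $\lambda$ is irreducible if and only if $R$ contains points that are stable for the corresponding character. The group $G/\C^*$ acts freely on the stable points. The quotient is then an irreducible projective variety of dimension $r$, homeomorphic to the space of Hermitian quadruples with spectra $\lambda$ and sum zero modulo $U(N)$. In particular $\dim\cH_{k\lambda}$ grows like $k^r$ for sufficiently divisible $k$.

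\smallskip
\noindent{\bf (F2)} \cite{Kac,Sc,Ki} A type with $r\geq1$ is admissible if and only if it is a Schur root, and its irreducible quadruples are then the lattice points of an open cone. An admissible type is an imaginary root, and it is indivisible if $r=1$. Its $W$-orbit consists of positive roots and contains exactly one reduced type. Every reduced type is admissible, unless it is divisible and has $r=1$.

\smallskip
Thus each admissible type has a well-defined {\em reduction}, which is again admissible. It is found by repeatedly sorting the $\m_j$ and reflecting at the center.

\section{Regge symmetries}\label{s3}
Let $\cD(R)$ be the algebra of polynomial differential operators on $R$, and let $\hat\mu:\operatorname{Lie}G\to\cD(R)$ be the action on half-densities. For a vector $\theta$ in the hyperplane $\alpha^\perp=\{\theta\mid\sum_v\theta_v\alpha_v=0\}$ we write $\theta(\xi)=\sum_v\theta_v\tr\xi_v$ and
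\begin{equation*}
\cH^\theta=\{F\in\C[R]\mid \hat\mu(\xi)F=\theta(\xi)F\ \text{ for all }\xi\in\operatorname{Lie}G\}.
\end{equation*}
Then $\cH_\lambda=\cH^\theta$ with $\theta$ an affine function of $\lambda$. (At a vertex with $\alpha_v=0$ the coordinate $\theta_v$ is a dummy variable.) Put $\cP=\C[\alpha^\perp]$.

\begin{definition}
The {\em Racah algebra} $\cR(\alpha)$ of an admissible type is the image of $\cD(R)^G\otimes\cP$ in $\prod_\theta\End\cH^\theta$. For $i\neq j$, the subalgebra $\cB_{ij}$ is the image of $\cD(R_i\oplus R_j)^G\otimes\cP$, and $\cZ_{ij}\subset\cB_{ij}$ is generated by $\cP$ and the Casimir operators of $\gl_N$ acting on $V_i\otimes V_j$.
\end{definition}

The summands of \eqref{scheme} are the joint eigenspaces of $\cZ_{12}$. This algebra contains the operator $\Omega_{12}=\sum_{a,b}E_{ab}\otimes E_{ba}$.

We also need a classical counterpart. Let $\K$ be an algebraic closure of the fraction field of $\cP$, and regard $\theta$ as the generic point of $\alpha^\perp$ over $\K$. Let $\mu$ be the moment map of $T^*R$. The only roots orthogonal to $\theta$ are proportional to $\alpha$. For admissible $\alpha$ it follows from (F2) that $r(\alpha)>\sum_ir(\beta_i)$ for every nontrivial decomposition $\alpha=\sum_i\beta_i$ into such positive roots. This is the hypothesis of \cite[Theorem~1.2]{CB1}, which together with \cite[Section~3]{CB2} gives the following.

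\smallskip
\noindent{\bf (F3)} The scheme $\mu^{-1}(\theta)$ is reduced and irreducible. At its general point the contribution $X_j$ of the $j$th leg to the moment map of $GL_N$ is diagonalizable, with fixed eigenvalues of multiplicities $\m_j$, and $\sum_jX_j$ is a fixed scalar.

\smallskip
We denote by $d_{ij}(\alpha)$ the dimension of the set of characteristic polynomials of $X_i+X_j$ on $\mu^{-1}(\theta)$. Notice that $d_{12}=d_{34}$.

\begin{theorem}\label{regge}
Let $\alpha$ and $\alpha'=w\alpha$ be admissible types, $w\in W$. Then there is an isomorphism $\cR(\alpha)\to\cR(\alpha')$ that acts on the parameters $\theta$ through $w$ and maps $\cB_{ij}$, $\cZ_{ij}$ and $\Omega_{ij}+\cP$ onto their counterparts for all $i\neq j$. Moreover, $d_{ij}(\alpha)=d_{ij}(\alpha')$.
\end{theorem}

The proof is given in Appendix~\ref{aa}. It rests on the fact that a Grassmannian can be described by subspaces as well as by quotients. Some care is needed, because a chain of reflections from $\alpha$ to $\alpha'$ may pass through types that are not admissible.

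\begin{remark}
Only finitely many reduced admissible types have a given value of $r$ \cite{Os}. Hence, up to dummy variables, the groups $U(N)$ together have only finitely many Racah algebras with $r$ degrees of freedom.
\end{remark}

\begin{remark}\label{modules}
The group $W$ need not map dominant weights to dominant weights. Theorem~\ref{regge} therefore turns $\cH_\lambda$ into a finite-dimensional module over $\cR(\alpha')$, but not necessarily into one of the spaces $\cH_{\lambda'}$.
\end{remark}

\section{The classification}\label{s4}
An unordered pair of partitions of $N\geq2$ will be called a {\em Simpson pair} if it is one of
\begin{equation}\label{simpson}
\begin{gathered}
\{(N-1,1),\,(1^N)\},\qquad \{(n,n),\,(n,n-1,1)\},\\
\{(n+1,n),\,(n,n,1)\},\qquad \{(4,2),\,(2,2,2)\}.
\end{gathered}
\end{equation}
We call it {\em special} if it is a Simpson pair or equal to $\{(n,n),(n,n)\}$.

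\begin{theorem}\label{main}
Let $\lambda$ be an irreducible quadruple of type $\alpha$ with $r\geq1$, and let $(\m_1,\dots,\m_4)$ be the reduction of $\alpha$. The following statements are equivalent.

a. The dimensions of the summands of the scheme $(12|34)$ of $\cH_{k\lambda}$ are bounded for $k=1,2,\dots$.

b. The scheme $(12|34)$ is multiplicity-free for every quadruple of type $\alpha$.

c. The pairs $\{\m_1,\m_2\}$ and $\{\m_3,\m_4\}$ are both special.
\end{theorem}

\begin{corollary}\label{two}
The schemes $(12|34)$ and $(23|14)$ are both multiplicity-free for all multiples of $\lambda$ if and only if the reduction of $\alpha$ is, up to a cyclic permutation, one of the following (where $N,n\geq2$):
\begin{equation*}
\begin{array}{c|cccc|c}
 & \m_1 & \m_2 & \m_3 & \m_4 & r\\ \hline
\mathrm G_N & (N-1,1) & (1^N) & (N-1,1) & (1^N) & N-1\\
\mathrm K_n & (n,n) & (n,n) & (n,n) & (n,n-1,1) & n\\
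\mathrm E_n & (n,n) & (n,n-1,1) & (n,n) & (n,n-1,1) & 2n-1\\
\mathrm O_n & (n+1,n) & (n,n,1) & (n+1,n) & (n,n,1) & 2n\\
\mathrm X & (4,2) & (2,2,2) & (4,2) & (2,2,2) & 5
\end{array}
\end{equation*}
All three schemes are multiplicity-free for all multiples of $\lambda$ if and only if the reduction is $\mathrm G_2$ or $\mathrm K_n$.
\end{corollary}

To deduce the corollary, observe that consecutive partitions in the cycle $\m_1,\m_2,\m_3,\m_4$ must form special pairs. A partition other than $(n,n)$ belongs to at most one special pair. This leaves the entries of the table and the type with four partitions $(n,n)$, $n\geq2$. The latter is divisible and has $r=1$, so it is not admissible. For three schemes the pairs $\{\m_1,\m_3\}$ and $\{\m_2,\m_4\}$ must be special too. All types in the table do occur, by (F2).

The proof of Theorem~\ref{main} uses two lemmas. The first converts the absence of multiplicities into a property that is invariant under $W$.

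\begin{lemma}\label{rank}
Statement a.\ of Theorem~\ref{main} implies that $d_{12}(\alpha)\geq r$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the set of spectra of $X_1+X_2$ for all Hermitian quadruples with spectra $\lambda$ and sum zero. It is a convex polytope, and it contains $\kappa/k$ whenever $\kappa$ occurs in the scheme $(12|34)$ of $\cH_{k\lambda}$ (see \cite{Fu}). By (F1) and a., the number of such $\kappa$ is at least of the order $k^r$ for infinitely many $k$. Hence $\dim\Pi\geq r$.

By (F1) the Hermitian quadruples without common invariant subspace are dense. So at one of them the map to the characteristic polynomial of $X_1+X_2$ has rank at least $r$, and the same holds for its complexification. This quadruple corresponds to a simple representation in a fiber $\mu^{-1}(\theta^0)$, $\theta^0\in\alpha^\perp$ \cite[Section~3]{CB2}. At such a point the stabilizer in $G/\C^*$ is trivial, so that the moment map of this group is a submersion. Therefore the map has rank at least $r$ somewhere on each nearby fiber, and hence on the generic one.
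\end{proof}

The second lemma concerns the quantity
\begin{equation*}
\ex(\m)=\sum_im_i(m_1-m_i)=Nm_1-\sum_im_i^2\ \geq0
\end{equation*}
attached to a partition $\m$ of $N$. Its first part is the computation behind Simpson's list \cite{Si}.

\begin{lemma}\label{pairs}
Let $\m,\m'$ be partitions of $N$ with at least two parts. Let $X,X'$ run through two conjugacy classes of diagonalizable matrices with these multiplicities, and let $d$ be the dimension of the set of characteristic polynomials of $X+X'$.

a. If $m_1+m_1'=N$ and the pair is not $\{(n,n),(n,n)\}$, then $\ex(\m)+\ex(\m')\geq N-2$, with equality only for Simpson pairs.

b. One has $d\leq N-1$. If both partitions have two parts, then $d\leq\min(m_2,m_2')$.

c. If $m_1+m_1'>N$, then $\ex(\m)+\ex(\m')\geq2d$.
\end{lemma}
\begin{proof}
We may assume that $m_1\geq m_1'$. Put $c=N-m_1$.

a. Here $m_1'=c$ and $u=N-2c\geq0$. We have $\ex(\m)=cu+\eta$ with $\eta=c^2-\sum_{i\geq2}m_i^2$. The number $\eta$ vanishes if $\m$ has two parts. Otherwise $\eta\geq2c-2>0$, with equality only for $\m=(m_1,c-1,1)$. We must examine
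\begin{equation*}
\ex(\m)+\ex(\m')-(N-2)=(c-1)(u-2)+\eta+\ex(\m').
\end{equation*}
For $c=1$ this vanishes and we have the first pair of \eqref{simpson}. Let $c\geq2$. For $u\geq3$ the expression is positive. For $u=2$ it vanishes only if $\eta=0$ and $c$ divides $2c+2$, which gives the fourth pair. For $u=1$ some part of $\m'$ is smaller than $c$, and each such part contributes at least $c-1$ to $\ex(\m')$. So the expression is nonnegative, and it vanishes only for the third pair. For $u=0$ the number $\ex(\m')$ has the same form as $\eta$, and they are not both zero. So the expression is nonnegative, and it vanishes only for the second pair.

b. The first bound holds because the trace is fixed. In the second case $X$ and $X'$ are affine functions of idempotents $p,p'$ of ranks $m_2,m_2'$. The traces of all words in $p,p'$ are determined by the characteristic polynomial of $pp'$, a matrix of rank at most $\min(m_2,m_2')$.

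c. Let $\bar\m'$ have the parts $\min(m_i',c)$, and let $\bar N$ be their sum. Since $m_1'>c$ and $N-m_1'\geq c$, we have $\bar N\geq2c$. Hence $\bar\m=(\bar N-c,m_2,m_3,\dots)$ is a partition of $\bar N$, and $\bar m_1+\bar m_1'=\bar N$. The first eigenspace of $X$ meets the $i$th eigenspace of $X'$ in dimension at least $m_i'-c$. Thus $N-\bar N$ eigenvalues of $X+X'$ are fixed, and $d\leq\bar N-1$.

Let $p$ be the number of parts of $\m'$ that exceed $c$. Then
\begin{align*}
\ex(\m)&=\ex(\bar\m)+(N-\bar N)c\geq\ex(\bar\m)+pc,\\
\ex(\m')&\geq\sum_{m_i'\leq c}m_i'(c+1-m_i')=\ex(\bar\m')+\bar N-pc .
\end{align*}
If $\bar\m=\bar\m'=(c,c)$, then $d\leq c$ by part b., and the sum is at least $\bar N=2c\geq2d$. Otherwise part a.\ shows that the sum is at least $2\bar N-2\geq2d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly b.\ implies a.

Assume a. By Lemma~\ref{rank} and Theorem~\ref{regge} the reduced type satisfies $d_{12}=d_{34}\geq r\geq1$. In particular no $X_j$ is a scalar, so that each $\m_j$ has at least two parts. Let $N$ now refer to the reduced type, and put $t=2N-\sum_jm_{j1}\geq0$. Formula \eqref{r} reads
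\begin{equation}\label{balance}
2r-2=Nt+\ex(\m_1)+\ex(\m_2)+\ex(\m_3)+\ex(\m_4).
\end{equation}
If $m_{11}+m_{21}$ or $m_{31}+m_{41}$ exceeded $N$, then Lemma~\ref{pairs}c would give $2r-2\geq2d_{12}\geq2r$. If both sums were smaller than $N$, then $t\geq2$ and $r>N>d_{12}$. So we may assume that $m_{31}+m_{41}=N$. We claim that
\begin{equation}\label{claim}
Nt+\ex(\m_1)+\ex(\m_2)\leq N-2 .
\end{equation}
If $\m_3=\m_4=(n,n)$, this follows from \eqref{balance} and $r\leq d_{34}\leq n$. Otherwise it follows from \eqref{balance}, $r\leq N-1$ and Lemma~\ref{pairs}a. Now \eqref{claim} forces $t=0$, whence $m_{11}+m_{21}=N$, and Lemma~\ref{pairs}a shows that $\{\m_1,\m_2\}$ is special. The roles of the two pairs can now be interchanged, which proves c.

Assume c. For a special pair, the tensor product of any two irreducible modules whose highest weights are constant on blocks of the given sizes is multiplicity-free \cite{MWZ,St}. An element of $\cD(R_1\oplus R_2)^G$ preserves each subspace $V_1\otimes V_2\subset\C[R_1\oplus R_2]$ and commutes there with $GL_N$. Hence $\cB_{12}$, and similarly $\cB_{34}$, is commutative for the reduced type. By Theorem~\ref{regge} the same is true for $\alpha$. On the other hand, $\cB_{12}$ contains the image of $(U(\gl_N)\otimes U(\gl_N))^{GL_N}$, which maps onto $\End_{GL_N}(V_1\otimes V_2)$. So $\cB_{12}$ acts as the full matrix algebra on the first factor of each nonzero summand of \eqref{scheme}, and $\cB_{34}$ does so on the second. Both factors are therefore one-dimensional, which proves b.
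\end{proof}

\begin{remark}\label{gustafson}
The coefficients considered by Gustafson \cite{Gu}, with two totally symmetric and two arbitrary representations, have the type $\mathrm G_N$. For $N\geq3$ the third scheme of this type has multiplicities, so that $\cB_{24}$ is not commutative, whereas for $\mathrm K_n$ all six algebras $\cB_{ij}$ are commutative. Hence no isomorphism of Racah algebras respecting these subalgebras connects the two families.
\end{remark}

\section{Multivariable Racah polynomials as Racah coefficients}\label{s5}
We first recall the polynomials of \cite[Section~5]{DS}. For $1\leq j\leq n$ and $\varepsilon=\pm1$ put
\begin{equation*}
u_{\varepsilon j}(x)=\frac{(g_0+\varepsilon x_j)(g_1+\varepsilon x_j)}{2\varepsilon x_j\,(1+2\varepsilon x_j)}
\prod_{k\neq j}\frac{(g+\varepsilon x_j+x_k)(g+\varepsilon x_j-x_k)}{(\varepsilon x_j+x_k)(\varepsilon x_j-x_k)}
\end{equation*}
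and, with $T_j$ denoting the shift $x\mapsto x+e_j$,
\begin{equation}\label{D}
D=\sum_{j,\varepsilon}(g_2+\varepsilon x_j)(g_3+\varepsilon x_j)\,u_{\varepsilon j}(x)\,(T_j^{\varepsilon}-1).
\end{equation}
Let $\cS$ be the algebra of symmetric polynomials in $x_1^2,\dots,x_n^2$ with coefficients in $\C[g,g_0,\dots,g_3]$. The operator $D$ preserves $\cS$, and it is triangular on the monomial symmetric functions $m_\mu(x^2)$ for the order by partial sums. Its eigenfunctions $p_\mu=m_\mu(x^2)+\cdots$ have the eigenvalues
\begin{equation}\label{eig}
\textstyle\sum_j\mu_j\bigl(\mu_j+2(n-j)g+g_0+g_1+g_2+g_3-1\bigr).
\end{equation}
Let $\Lambda_L$ be the set of partitions with at most $n$ parts, all at most $L$, and let $\rho_j=(n-j)g+g_0$. Under the truncation condition $(n-1)g+g_0+g_2+L=0$, the operator $D$ restricts to the grid $\rho+\Lambda_L$. The $p_\mu$, $\mu\in\Lambda_L$, are then the multivariable Racah polynomials.

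Now fix integers $n,g\geq2$ and $L\geq0$, and put $s=g-1$. For positive integers $a,b,c$ we set
\begin{gather*}
\ell_2=L+(n-1)s,\quad \ell_1=\ell_2+b+c,\quad \ell_3=\ell_2+a+b,\\
\ell_4=\ell_2+a+c-s,\qquad \ell=2\ell_2+a+b+c,
\end{gather*}
and we consider the following quadruple of type $\mathrm K_n$ for $GL_{2n}$:
\begin{equation}\label{weights}
\lambda^j=(\ell_j^{\,n},0^n)\ \ (j=1,2,3),\qquad
\lambda^4=(\ell_4+ns,\ell_4^{\,n-1},0^n)-(\ell^{\,2n}).
\end{equation}
With it we associate the parameters
\begin{equation}\label{par}
g_0=\tfrac12(a+b+1),\quad g_1=\tfrac12(a-b+1),\quad g_2=-\rho_1-L,\quad g_3=g_2-c ,
\end{equation}
which satisfy the truncation condition. These formulas identify $\cP$ (without dummy variables) with $\C[g,g_0,\dots,g_3]$.

\begin{theorem}\label{poly}
For $a,b,c$ sufficiently large, $\cH_\lambda$ has bases $\{J_\nu\}_{\nu\in\Lambda_L}$ and $\{K_\mu\}_{\mu\in\Lambda_L}$, adapted to the schemes $(23|14)$ and $(12|34)$ respectively, such that
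\begin{equation}\label{racah}
J_\nu=\sum_{\mu\in\Lambda_L}p_\mu(\rho+\nu)\,K_\mu .
\end{equation}
On $J_\nu$, viewed as a function of $x=\rho+\nu$, the algebra $\cZ_{23}$ acts as $\cS$, and $\Omega_{12}$ acts as $D$ plus an element of $\cP$.
\end{theorem}

The proof uses a model of $\cH_\lambda$ in symmetric polynomials in $z_1,\dots,z_n$. Let $P_\mu(z)$ be the monic Jack polynomial with coupling constant $g$ (that is, with Jack parameter $1/g$). Put $\tau=2(n-1)g$, $\mathsf p=z_1+\dots+z_n$ and
\begin{equation*}
\sE_k=\sum_iz_i^k\partial_i,\qquad
\sD_k=\sum_iz_i^k\partial_i^2+2g\sum_{i\neq j}\frac{z_i^k}{z_i-z_j}\,\partial_i .
\end{equation*}

\begin{proposition}\label{model}
For $a,b,c$ sufficiently large, $\cH_\lambda$ can be identified with the span of the $P_\mu$, $\mu\in\Lambda_L$, in such a way that the following holds.

a. Up to elements of $\cP$, the operators $\Omega_{23}$ and $\Omega_{12}$ are
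\begin{align*}
\sX&=\sD_2-\sD_1+(a+b+2)\sE_1-(a+1)\sE_0,\\
\sY&=\sD_2-\sD_3+(2L+c-1+\tau)\sE_2-(2L+b+c+\tau)\sE_1-L(L+c)\,\mathsf p .
\end{align*}

b. The scheme $(23|14)$ has a basis $J_\nu$, $\nu\in\Lambda_L$, in which the highest homogeneous component of $J_\nu$ is a multiple of $P_\nu$. The corresponding summand of $V_2\otimes V_3$ has the infinitesimal character $\{\frac12(\ell_2+\ell_3)\pm(\rho_j+\nu_j)\}_{1\leq j\leq n}$.

c. A basis for the scheme $(12|34)$ is obtained from the $J_\nu$ by interchanging $a$ and $c$ and applying the map $f(z)\mapsto(z_1\cdots z_n)^Lf(z^{-1})$.
\end{proposition}

This proposition is proved in Appendix~\ref{ab}. We combine it with two known properties of the Jacobi polynomials of type $BC_n$, which are the eigenfunctions of $\sX$. When normalized to be $1$ at $z=0$, they satisfy the Pieri formula \cite{vD}
\begin{equation}\label{pieri}
-\mathsf p\,J_\nu=\sum_{j,\varepsilon}u_{\varepsilon j}(\rho+\nu)\,(J_{\nu+\varepsilon e_j}-J_\nu),
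\end{equation}
in which the terms with $\nu+\varepsilon e_j$ not a partition vanish, and the binomial formula \cite[Propositions~2.1--2.3]{OO}
\begin{equation}\label{binom}
J_\nu=\sum_{\eta}c_\eta\,I_\eta(\rho+\nu)\,P_\eta,\qquad c_\eta\neq0 .
\end{equation}
Here $I_\eta(x)$ equals $m_\eta(x^2)$ plus lower terms, $I_\eta(\rho+\nu)=0$ unless $\eta\subseteq\nu$, and $I_\eta(\rho+\eta)\neq0$.

\begin{proof}[Proof of Theorem~\ref{poly}]
The eigenvalues of $\sX$ are $\sum_j((\rho_j+\nu_j)^2-\rho_j^2)$. For large $a+b$, those with $\nu\in\Lambda_L$ of different sizes are distinct, so an eigenfunction is determined by its highest component. The $J_\nu$ of Proposition~\ref{model} are therefore the Jacobi polynomials, and we normalize them as above. The statement about $\cZ_{23}$ follows from part b.\ of that proposition.

To find the action of $\sY$ we use a device known in one variable as tridiagonalization \cite{GIVZ}. For an operator $\mathsf A$ put $\delta\mathsf A=\frac12[\sX,\mathsf A]-(\rho_1+\frac12)\mathsf A$. From
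\begin{equation*}
[\sD_k,\sE_2]=(4-k)\sD_{k+1}+(2-\tau)\sE_k,\qquad [\sD_k,\sE_1]=(2-k)\sD_k
\end{equation*}
one obtains, modulo constants,
\begin{align*}
\delta\,\mathsf p&\equiv\sE_2-\sE_1,\\
\delta^2\mathsf p&\equiv\sD_3-\sD_2-\tfrac12\sX+(1-\tau)(\sE_2-\sE_1)+(b+1)\sE_1 ,
\end{align*}
and consequently
\begin{equation*}
\sY\equiv-(\delta-L)(\delta-L-c)\,\mathsf p-\tfrac12\sX .
\end{equation*}
The map $\delta$ multiplies a matrix element leading from $J_\nu$ to $J_{\nu+\varepsilon e_j}$ by $\varepsilon x_j-\rho_1$, where $x=\rho+\nu$. By \eqref{pieri} and \eqref{par}, the off-diagonal elements of $\sY$ are thus those of $D$. So are the diagonal ones, since $J_\nu(0)=1$ and $(\sY f)(0)=0$ for every symmetric polynomial $f$.

By Proposition~\ref{model}c and \eqref{binom}, the scheme $(12|34)$ has a basis of the form $K_\mu=P_\mu+\sum_{\eta\supsetneq\mu}k_{\mu\eta}P_\eta$. Write $J_\nu=\sum_\mu r_\mu(\rho+\nu)K_\mu$. Then \eqref{binom} shows that $r_\mu$ is a combination of the $I_\eta$, $\eta\subseteq\mu$, in which $I_\mu$ really occurs. Since $K_\mu$ is an eigenvector of $\sY$, the function $r_\mu$ is an eigenfunction of $D$ on the grid. Restriction to the grid is injective on the span of the $I_\eta$, $\eta\in\Lambda_L$, which is invariant under $D$. Hence $r_\mu$ is an eigenfunction as a polynomial. For large $b+c$ its eigenvalue \eqref{eig} differs from those of all lower partitions. So $r_\mu$ is a nonzero multiple of $p_\mu$, and \eqref{racah} follows after rescaling $K_\mu$.
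\end{proof}

By Remark~\ref{modules} we cannot expect \eqref{racah} to hold for every quadruple in the orbit of $\mathrm K_n$. The algebra behind it does carry over, however. Let $\cW_n$ be the algebra of difference operators generated by $\cS$ and $D$.

\begin{theorem}\label{three}
Let $\lambda$ be an irreducible quadruple for any $GL_N$, with $n\geq2$ degrees of freedom, and suppose that all three coupling schemes are multiplicity-free for all multiples of $\lambda$. Then $\cH_\lambda$ is a right module over $\cW_n$, for suitable values of $g,g_0,\dots,g_3$, such that the joint eigenspaces of $\cS$ are the lines of the scheme $(23|14)$ and $D$ acts as $\Omega_{12}$ plus a constant.
\end{theorem}
\begin{proof}
By Corollary~\ref{two} the reduction is $\mathrm K_n$. The permutations $(12)(34)$, $(13)(24)$, $(14)(23)$ preserve all schemes, and $\Omega_{12}-\Omega_{34}$ is a constant on $\cH_\lambda$. So we may assume that $(n,n-1,1)$ is in the fourth position. By Theorem~\ref{regge} it now suffices to construct an antihomomorphism $\cW_n\to\cR(\mathrm K_n)$ that maps $\cS$ onto $\cZ_{23}$ and $D$ into $\Omega_{12}+\cP$.

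For each $k$ the parameters of the modules of Theorem~\ref{poly} with $L\geq k$ are Zariski dense. These modules contain all polynomials of degree at most $k$ in the elementary symmetric functions of $z$, and hence have arbitrary $k$-jets transversally to a general orbit. By Remark~\ref{jets}, the algebra $\cR(\mathrm K_n)$ acts faithfully on their sum. Theorem~\ref{poly} thus identifies $\cS$ with $\cZ_{23}$. Every relation between $\cS$ and $D$ restricts to the grids. The reversed relation then holds on all these modules, and therefore in $\cR(\mathrm K_n)$.
\end{proof}

In particular, the Racah coefficients of $\lambda$ are the components of eigenvectors of $D$. The next statement makes the matrix of $D$ explicit. Each line of the scheme $(23|14)$ is labelled by a character of $\cS$, that is, by a point $x\in\C^n$ up to signed permutations. We call $x$ {\em $k$-regular} if the points $x+\gamma$, with $\gamma\in\mathbb Z^n$ and $\sum_j|\gamma_j|\leq k$, are pairwise inequivalent. The coefficients of $D$ are then regular at all points within $k-1$ steps from $x$.

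\begin{corollary}
In the situation of Theorem~\ref{three}, the operator $D$ connects the line $x$ only with the lines $x$ and $x\pm e_j$. Along a closed path of $k$ steps $0,\pm e_j$ that starts at a $k$-regular label, the product of its matrix elements equals the product of the corresponding coefficients in \eqref{D}.
\end{corollary}
\begin{proof}
Let $\mathcal O$ be the local ring of $\C[g,g_0,\dots,g_3,x]$ at the given label. A vector $v$ on that line defines a map $f\otimes w\mapsto f(x)\,vw$ from $\mathcal O\otimes_{\cS}\cW_n$ to $\cH_\lambda$. The multiplication $f\otimes w\mapsto fw$ embeds the same module into the difference operators. Indeed, it is injective over the fraction field by Galois descent, because $\cW_n$ consists of invariant operators, and the module has no torsion because $\mathcal O$ is flat over $\cS$.

Right multiplication by $h\in\cS$ multiplies the coefficient of $T^\gamma$ by $h(x+\gamma)$. Thus $vD$ is annihilated by $\prod_{\gamma=0,\pm e_j}(h-h(x+\gamma))$ for every $h$, which proves the first statement. If $x$ is $k$-regular, choose an $h$ that separates the points $x+\gamma$. Lagrange interpolation in $h$, with coefficients in $\mathcal O$, then extracts the term with $T^\gamma$ on one side and projects onto the line $x+\gamma$ on the other. The second statement follows by applying $D$ and these projectors alternately.
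\end{proof}

\appendix
\section{Proof of the Regge symmetry}\label{aa}
To prove Theorem~\ref{regge} we first describe $\cR(\alpha)$ in a way that makes sense for every $\beta$ in the orbit $W\alpha$. Let $R$, $G$, $\cP$ and $\K$ be formed with $\beta$. Let $\cD_\hbar(R)$ be the algebra generated by $\C[R]$, a central variable $\hbar$, and the operators $\hbar\partial$. We grade $\cD_\hbar(R)\otimes\cP$ by giving $\hbar\partial$, $\hbar$ and $\theta$ the degree one. Let $\mathcal J$ denote the left ideal generated by the elements $\hbar\hat\mu(\xi)-\theta(\xi)$, and put
\begin{equation*}
\cA_k(\beta)=\Bigl(\bigl(\cD_\hbar(R)\otimes\K\bigr)\big/\bigl(\mathcal J+(\hbar^k)\bigr)\Bigr)^G ,\qquad k\geq1.
\end{equation*}
These are algebras, and $\cA_k/\hbar\cA_k=\cA_1=\K[\mu^{-1}(\theta)]^G$ because $G$ is reductive.

Reversing an arrow does not change them, since the Fourier transform respects $\hat\mu$. It also respects the grading on invariants, because each arrow is rescaled by a one-parameter subgroup of $G$. We shall twice use the following elementary fact.

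\smallskip
\noindent$(*)$ A map from a $\K[\hbar]/(\hbar^k)$-module to a free one is injective if it is injective modulo $\hbar$.

\begin{lemma}\label{faithful}
Let $\alpha$ be admissible. A homogeneous element $A\in\cD_\hbar(R)^G\otimes\cP$ vanishes in all $\cA_k(\alpha)$ if and only if its value at $\hbar=1$ vanishes in $\cR(\alpha)$.
\end{lemma}
\begin{proof}
Take an irreducible quadruple of type $\alpha$. Choose a nonempty affine open set $U$ of stable points, on which the vector fields of a basis of $\operatorname{Lie}(G/\C^*)$ can be completed to a frame by fields $\zeta_1,\dots,\zeta_r$. By the Poincar\'e-Birkhoff-Witt theorem, $M=(\cD_\hbar(U)\otimes\cP)/\mathcal J$ is free over $\C[U]\otimes\cP[\hbar]$, with the ordered monomials in the $\hbar\zeta_i$ as a basis. We show that both conditions say that the image $\bar A$ of $A$ in $M$ is zero.

Modulo $\hbar$, the map $\cA_k\to(M\otimes_{\cP}\K)/(\hbar^k)$ is the restriction of functions from $\mu^{-1}(\theta)$ to its nonempty open part lying over $U$. This is injective by (F3), and so the map is injective by $(*)$. This settles the first condition.

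If $\bar A=0$, then clearly $A$ annihilates each $\cH^\theta$ at $\hbar=1$. Conversely, assume the latter, let $k$ be the order of $A$, and let $x\in U$. The point $x$ is stable for an open cone of characters, so the weights of the semi-invariants that do not vanish at $x$ are Zariski dense. Furthermore, a high power of the ample bundle on the quotient has sections with arbitrary $k$-jets at the image of $x$. Taking products, we obtain a Zariski dense set of $\theta$ for which the elements of $\cH^\theta$ have arbitrary $k$-jets at $x$ transversally to the orbit. The coefficients of $\bar A$ vanish at $x$ for these $\theta$ and $\hbar=1$. By density and homogeneity they vanish identically.
\end{proof}

\begin{remark}\label{jets}
The last argument shows that $\cR(\alpha)$ acts faithfully on any family of spaces $\cH^\theta$ such that, for every $k$ and general $x$, the members with arbitrary transversal $k$-jets at $x$ have Zariski dense parameters.
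\end{remark}

Now let $v$ be a vertex and $\beta'=s_v\beta$. Put $\theta_v'=-\theta_v$, put $\theta_u'=\theta_u+\theta_v$ for the neighbors $u$ of $v$, and keep the other coordinates. This identifies $\beta^\perp$ with $\beta'^\perp$. Notice that $\theta_v\neq0$ in $\K$, as $\beta$ is not a multiple of a simple root. The sum $E$ of the spaces $\C^{\beta_u}$ at the neighbors has dimension $\beta_v+\beta_v'$. After reversing arrows, the two representation spaces are
\begin{equation*}
\Hom(\C^{\beta_v},E)\oplus R''\qquad\text{and}\qquad\Hom(E,\C^{\beta_v'})\oplus R'' .
\end{equation*}
Let $G''$ be the product of the groups at the vertices other than $v$, let $U_\hbar$ denote the homogenized enveloping algebra, and put
\begin{equation*}
\mathcal U=\bigl(U_\hbar(\gl(E))\otimes\cD_\hbar(R'')\bigr)^{G''}\otimes\cP .
\end{equation*}
Let $\hat\nu$ and $\hat\nu'$ be the actions of $\gl(E)$ on the half-densities of the two spaces of homomorphisms. We define graded maps $\pi,\pi'$ from $\mathcal U$ to the two algebras $\cD_\hbar(R)^G\otimes\cP$ by
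\begin{equation*}
\pi(\xi)=\hbar\hat\nu(\xi),\qquad \pi'(\xi)=\hbar\hat\nu'(\xi)-\theta_v\tr\xi\qquad(\xi\in\gl(E)).
\end{equation*}
Both are surjective by the first fundamental theorem of invariant theory \cite{Ho}.

\begin{lemma}\label{reflect}
The maps $\pi$ and $\pi'$ induce isomorphisms $\cA_k(\beta)\cong\cA_k(\beta')$ for all $k$.
\end{lemma}
\begin{proof}
Let $B_k$ and $B_k'$ be formed in the same way as $\cA_k$, but from the two spaces of homomorphisms and the group at $v$ alone. Both algebras are generated by $\gl(E)$. The injective maps $\C^{\beta_v}\to E$ and the surjective maps $E\to\C^{\beta'_v}$ form principal bundles over the same Grassmannian. Let $S$ and $Q=E/S$ be its tautological bundles. Restriction to the big cell maps $B_k$ and $B_k'$ to the $\hbar$-differential operators (modulo $\hbar^k$) on half-densities twisted by
\begin{equation*}
(\det S)^{-\theta_v/\hbar}\qquad\text{and}\qquad(\det Q)^{\theta_v/\hbar},
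\end{equation*}
respectively. No further shift occurs, because the structure groups are unimodular.

Since $\theta_v\neq0$, the classical fiber at $v$ consists of the pairs of maps whose composition is a fixed nonzero scalar. It is smooth and irreducible, so both restriction maps are injective by $(*)$. Finally $\det Q=\det E\otimes(\det S)^{-1}$, so that $\pi(\xi)$ and $\pi'(\xi)$ restrict to the same operator. Hence $B_k\cong B_k'$.

By reductivity, $\cA_k(\beta)$ is obtained from $B_k\otimes\cD_\hbar(R'')$ by imposing the equations at the remaining vertices and taking $G''$-invariants, and similarly for $\beta'$. These equations correspond to each other because $\theta_u'=\theta_u+\theta_v$.
\end{proof}

It remains to follow the subalgebras through one reflection. Suppose first that $v$ lies on a leg. Then the action of $\gl_N$ on that leg is changed at most by a character, and the other legs are untouched. This preserves the algebra generated by the Casimir operators of any two legs. It changes $\Omega_{ij}$ at most by a multiple of the action of the identity matrix on one leg, which is congruent modulo $\mathcal J$ to a linear function of $\theta$. The invariant operators on two legs $i,j$ are either untouched, or they are on both sides the image of the part of $\mathcal U$ that involves only these legs.

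Suppose next that $v$ is the center, and put $E_{ij}=\C^{\beta_{[i,1]}}\oplus\C^{\beta_{[j,1]}}\subset E$. By the first fundamental theorem, the invariant operators on the legs $i,j$ are on both sides the image of the part of $\mathcal U$ that involves only $\gl(E_{ij})$ and the remaining arrows of these legs. By the same theorem, the centers of $U_\hbar(\gl_N)$ and $U_\hbar(\gl(E_{ij}))$ have the same image in $\cD_\hbar(\Hom(\C^N,E_{ij}))$, namely all invariants of both groups. The two quadratic Casimir operators agree up to the linear one and a constant. Since $\pi$ and $\pi'$ differ from the natural actions of $\gl(E_{ij})$ only by a character, the Casimir algebra is preserved, and so is $\Omega_{ij}$ up to an element of $\cP[\hbar]$.

We now compose these isomorphisms along a chain of reflections from $\alpha$ to $\alpha'$, apply Lemma~\ref{faithful} at both ends, and set $\hbar=1$. This gives the isomorphism of Theorem~\ref{regge}. The number $d_{ij}$ is the transcendence degree over $\K$ of the image of the Casimir algebra in $\cA_1$, so it is preserved as well.

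\section{Computation of the radial parts}\label{ab}
In this appendix we prove Proposition~\ref{model}. A related computation, in other coordinates, was made by Oblomkov \cite{Ob}.

The space $\cH_\lambda$ consists of the polynomials $F(A_1,\dots,A_4,y)$ in four $2n\times n$ matrices and a vector $y\in\C^n$ with the following properties. They are homogeneous of degree $ns$ in $y$. They are multiplied by $(\det\gamma)^\ell$ when all $A_j$ are replaced by $\gamma A_j$. They are multiplied by $(\det h)^{\ell_j}$ when $A_j$ is replaced by $A_jh$, where for $j=4$ the vector $y$ is replaced by $h^{-1}y$ at the same time. Such an $F$ is determined by
\begin{equation*}
\phi(Z,y)=F\Bigl(\tbinom01,\tbinom Z1,\tbinom10,\tbinom11,y\Bigr),
\end{equation*}
and $\phi(hZh^{-1},hy)=(\det h)^s\phi(Z,y)$. A pair $(Z,y)$ with cyclic $y$ is determined up to conjugation by the eigenvalues $z_1,\dots,z_n$ of $Z$. Hence
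\begin{equation*}
\phi=\det(y,Zy,\dots,Z^{n-1}y)^s\,f(z)
\end{equation*}
with a symmetric polynomial $f$. Polynomiality in $A_2$ means that $\phi$ has degree at most $\ell_2$ on every line in the direction of a matrix of rank one. The determinant has degree $n-1$ on a general line of this kind. So the condition is that $f$ has degree at most $L$ in each variable.

Conversely, each such $f$ defines a rational function $F$ whose poles lie on the zero sets of $\det(A_3,A_4)$, $\det(A_1,A_3)$ and $\det(A_1,A_4)$. Increasing $a$, $b$ or $c$ by one multiplies $F$ by the first, second or third of these determinants (up to sign). So $F$ is a polynomial when $a,b,c$ are large. This gives the required identification. The interchange of the two blocks of $\C^{2n}$ exchanges $A_1$ and $A_3$. It exchanges $a$ and $c$ and maps $f$ to $\pm(z_1\cdots z_n)^Lf(z^{-1})$, which proves part c.

\smallskip
For part b.\ we filter $V_1\otimes V_2$ by the order of vanishing along the diagonal of the product of the two Grassmannians. The symmetric powers of the conormal bundle split into irreducible bundles indexed by partitions $\eta$. By the Borel-Weil theorem their twisted sections are either zero or irreducible, with the pairwise distinct highest weights
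\begin{equation}\label{kappa}
(\ell_1+\ell_2-\eta_n,\dots,\ell_1+\ell_2-\eta_1,\eta_1,\dots,\eta_n).
\end{equation}
If $F\neq0$ belongs to the summand \eqref{kappa} of the scheme $(12|34)$, then the lowest homogeneous component of $\phi$ in $Z$ is therefore a matrix coefficient of the $GL_n$-module with highest weight $\eta$. By the theorem of Etingof, Frenkel and Kirillov \cite{EFK}, a matrix coefficient with the equivariance of $\phi$ exists only if $\eta_i=\mu_i+(n-i)s$ for a partition $\mu$. It is then unique up to a factor, and it corresponds to $f=P_\mu$. Counting dimensions, we see that every $\mu\in\Lambda_L$ occurs once.

The symmetry of part c.\ turns this into a basis for $(23|14)$ with highest components $P_\nu$, where $\nu_i=L-\mu_{n+1-i}$. The first $n$ entries of the corresponding weight are $\ell_3+\nu_i+(n-i)s$. Adding $n+\frac12-i$ gives $\frac12(\ell_2+\ell_3)+\rho_i+\nu_i$, and the other $n$ entries follow from the symmetry of \eqref{kappa}.

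\smallskip
For part a.\ we let $A_1=\binom{Z_1}1$ vary as well. The matrices $\left(\begin{smallmatrix}p&1-p\\0&1\end{smallmatrix}\right)$ fix $A_4$ and multiply $A_3$ on the right by $p$, whence
\begin{equation*}
F=\det(1-Z_1)^{\ell_2+c}\,\phi\bigl((1-Z_1)^{-1}(Z-Z_1),\,y\bigr).
\end{equation*}
Write $\partial[H]$ for the derivative in the direction $H$. A block matrix $\left(\begin{smallmatrix}p&q\\p'&q'\end{smallmatrix}\right)$ acts on the second factor as $\partial[pZ+q-Z(p'Z+q')]+\ell_2\tr(p'Z+q')$, and similarly on the first. At $Z_1=0$ this gives
\begin{equation*}
\Omega_{12}=\ell_1\bigl(n\ell_2-\partial[Z]\bigr)+\sum_{i,j}
\bigl(\partial[ZE_{ji}Z]-\ell_2Z_{ij}\bigr)
\bigl((\ell_2+c)\delta_{ij}+\partial[E_{ij}(1-Z)]\bigr).
\end{equation*}
For diagonal $Z$ the product of the two vector fields contributes
\begin{equation*}
\sum_{i,j}z_iz_j(1-z_j)\frac{\partial^2\phi}{\partial Z_{ij}\partial Z_{ji}}-\mathsf p\,\sE_1\phi ,
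\end{equation*}
and the equivariance of $\phi$ implies that for $i\neq j$
\begin{equation*}
\frac{\partial^2\phi}{\partial Z_{ij}\partial Z_{ji}}
=\Bigl(\frac{\partial_i-\partial_j}{z_i-z_j}-\frac{s(s+1)}{(z_i-z_j)^2}\Bigr)\phi .
\end{equation*}
On diagonal matrices $\phi=(y_1\cdots y_n)^s\prod_{i<j}(z_j-z_i)^sf(z)$. Substituting this, we find that $\Omega_{12}$ acts on $f$ as
\begin{equation*}
\sD_2-\sD_3+(2\ell_2+c+2n-3)\sE_2-(\ell_1+\ell_2+2n-2)\sE_1
\end{equation*}
plus a multiplication operator. The displayed terms agree with those of $\sY$. The multiplier is the image of $f=1$, so it is a symmetric polynomial, and it has only terms of degree zero and one, with coefficients in $\cP$. The coefficient of $\mathsf p$ equals $-L(L+c)$, because the image of $(z_1\cdots z_n)^L$ has no term of degree $nL+1$. This proves the formula for $\Omega_{12}$. The formula for $\Omega_{23}$ follows from it by the symmetry of part c.

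\end{document}
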